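\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Down}{\mathcal{D}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ld}{\backslash}
\newcommand{\adm}{\trianglelefteq}
\newcommand{\dn}{{\downarrow}}
\newcommand{\dom}{\mathit{dom}}

\begin{document}

\title{Residuated Convolution Algebras and the Laws of Regular Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We prove that convolution over categories obeys exactly the laws of
  regular languages. An inequality built from product, both residuals,
  meet, join and Kleene plus holds in the powerset quantales of all
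  categories if and only if it holds for binary relations, if and only
  if it holds for languages over two letters, and if and only if it
  holds for the regular ones. This common theory is decidable without
  Kleene plus and $\Pi^0_1$-complete with it. As a consequence, the
  Lambek calculus with product and conjunction is complete for
  language models, and even for regular language models, both with and
  without empty antecedents. This strengthens Pentus's completeness
  theorems in two directions that were left open. The proof is
  self-contained. It turns any countermodel into a finite tableau, and
  that tableau into a finite automaton.

  \vspace{\baselineskip}

  \noindent\textbf{Keywords:} convolution algebras, quantales,
  residuation, Lambek calculus, regular languages, binary relations,
  completeness, decidability.
\end{abstract}

\section{Introduction}\label{S:intro}

The product of two languages $K,L\subseteq\Sigma^\ast$ is the simplest
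convolution: a word lies in $K\cdot L$ when one of its factorisations
has its first part in $K$ and its second in $L$. This product
preserves unions, so it has two residuals,
\begin{equation*}
  K\ld L=\{v\mid uv\in L\text{ for all }u\in K\}
  \qquad\text{and}\qquad
  L/K=\{v\mid vu\in L\text{ for all }u\in K\}.
\end{equation*}
The same formulas make sense for sets of arrows in any category $X$.
Pair groupoids then give binary relations, posets give sets of
intervals, and free categories give sets of paths. Replacing sets by
functions into a quantale $Q$ gives the convolution algebras
$Q^X$~\cite{DHS21}. Fahrenberg, Johansen, Struth and
Ziemia\'nski~\cite{FJSZ21} develop this construction in a general
setting with source and target maps, and they trace each axiom of a
modal quantale $Q^X$ back to properties of $X$ and $Q$.

Such correspondences deal with given axioms, one at a time. But what
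are \emph{all} the laws of convolution? Can they be decided? And do
they depend on the category over which one convolves? Free monoids
look very special in this respect. Words have a length, any two of
them can be composed, and any two factorisations of a word have a
common refinement. One might expect residuals and lattice operations
to detect some of this.

For products and residuals alone, the question goes back to the
syntactic calculus of Lambek~\cite{Lam58}. Buszkowski proved its
product-free part complete for language models, by a method that also
covers conjunction~\cite{Bus82a}, and he showed that regular languages
suffice for the product-free calculus~\cite{Bus82b}. Pentus proved
completeness of the calculus with product, first for free
semigroups~\cite{Pen95} and then for free monoids~\cite{Pen98}. For
relational models, completeness with both product and conjunction is
due to Andr\'eka and Mikul\'as~\cite{AM94} and, when empty antecedents
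are allowed, to Mikul\'as~\cite{Mik15}; see also~\cite{Kuz23}. As far
as we know, two problems have remained open since Pentus's work:
whether the calculus with product \emph{and} conjunction is complete
for languages, and whether the calculus with product is complete for
\emph{regular} languages. With disjunction, the usual calculus is
incomplete, and with a unit as well, the laws of languages are
undecidable; Kanovich, Kuznetsov and Scedrov~\cite{KKS22} prove
results of both kinds and review the area. Without residuals and
constants, languages and relations are known to have the same
laws~\cite{AMN11}.

Our main result, Theorem~\ref{T:main}, answers the three questions
above for the operations ${\cdot}$, $\ld$, $/$, $\wedge$, $\vee$ and
$(-)^+$. An inequality in these operations that fails over any
category fails already for regular languages over two letters, and for
relations on a finite set. The category may even be ordered, with
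down-closed sets in place of arbitrary ones. The result holds in a
unital form, for $\Sigma^\ast$, and in a non-unital one, for
$\Sigma^+$. It makes the plus-free laws of languages and of relations
decidable (Theorem~\ref{T:decidable}), and it solves both completeness
problems positively (Theorem~\ref{T:lambek}). It also applies to
assertions over heaps and to languages with probabilistic weights. It
fails as soon as the unit, the top or bottom element, or the domain
operation is added.

The proof has three steps. We first unravel a countermodel into a
finite poset that records what must be true and what must be false.
We then add auxiliary nodes, which we call satellites. Finally we lay
the poset out on a line and read its intervals as words. This last
step creates unwanted words of two kinds. Intervals between
incomparable nodes must satisfy no term at all. Concatenations of
intervals that do not fit together must satisfy enough terms for the
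residuals to come out true. The satellites take care of both.

Several ingredients have precedents. Adding witnesses step by step is
the method of~\cite{AM94}. Bounding the witnesses for products by
weights, making variables true on all irrelevant words, and coding
into two letters are ideas from the work of Buszkowski and
Pentus~\cite{Bus82b,Pen95}. Transfinite ranks for iteration appear in
Palka's work~\cite{Pal07}, and our lower bound is Buszkowski's
argument~\cite{Bus06}. We do not use any of the completeness theorems
just cited.

Section~\ref{S:algebras} introduces the algebras and their terms.
Sections~\ref{S:tableaux}, \ref{S:padding} and~\ref{S:words} carry out
the three steps. Section~\ref{S:laws} draws the conclusions for the
laws of convolution, and Section~\ref{S:lambek} those for the Lambek
calculus, whose rules are listed in Appendix~\ref{A:rules}.
Section~\ref{S:examples} treats weights, partial composition and the
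limits of the theorem, and Section~\ref{S:conclusion} lists open
questions.

\section{Residuated Convolution Quantales}\label{S:algebras}

An \emph{ordered category} is a small category $X$ with a preorder
$\le$ on each hom-set for which composition is monotone in both
arguments. An \emph{ordered semicategory} is defined in the same way,
but need not have identities. We identify $X$ with its set of arrows
and write composition in diagrammatic order. The set $\Down X$ of
down-closed subsets of $X$ carries the operations $\wedge=\cap$,
$\vee=\cup$ and
\begin{align*}
  K\cdot L&=\{\gamma\mid \gamma\le\alpha\beta\text{ for some }
            \alpha\in K,\ \beta\in L\},\\
  K\ld L&=\{\beta\mid \alpha\beta\in L\text{ whenever }\alpha\in K
          \text{ and }\alpha\beta\text{ is defined}\},\\
  L/K&=\{\beta\mid \beta\alpha\in L\text{ whenever }\alpha\in K
       \text{ and }\beta\alpha\text{ is defined}\},\\
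  K^+&=K\cup (K\cdot K)\cup (K\cdot K\cdot K)\cup\dotsb.
\end{align*}
The product is associative and preserves all unions, and $\ld$ and $/$
are its residuals. If $X$ is a category, then $\Down X$ is a quantale
whose unit is the down-set of the identities. If the order is
equality, then $\Down X$ is the powerset algebra $\Pow X$.

We work in two settings at once. The \emph{unital setting} is that of
ordered categories, and the \emph{non-unital setting} that of ordered
semicategories. Throughout, $\Sigma$ is a finite alphabet with at
least two letters.

\begin{example}[Languages and Relations]~
  \begin{enumerate}
  \item In the unital setting, the \emph{language algebra} is
    $\Pow\Sigma^\ast$. The \emph{relation algebras} are the algebras
    $\Pow(U\times U)$ over pair groupoids, with the six operations
    above.
  \item In the non-unital setting, the language algebra is
    $\Pow\Sigma^+$. The relation algebras are the algebras $\Pow R$,
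    where $R\subseteq U\times U$ is transitive and is regarded as a
    semicategory.\qed
  \end{enumerate}
\end{example}

\emph{Terms} are built from variables $p,q,\dots$ by these six
operations, without constants. The \emph{size} $|A|$ of a term counts
its occurrences of variables and operations. A valuation of the
variables in $\Down X$ assigns a set $\sem A$ to each term, and
$A\le B$ \emph{holds} in $\Down X$ if $\sem A\subseteq\sem B$ for all
valuations. The two settings have different laws: $(p\ld p)\ld q\le q$
holds only in the unital one.

Terms of the form $A\cdot B$ or $A^+$ are \emph{multiplicative}. The
only \emph{decomposition} of $A\cdot B$ is the list $(A,B)$; those of
$A^+$ are the non-empty lists $(A,\dots,A)$. For multiplicative $C$,
\begin{equation}\label{eq:dec}
  \gamma\in\sem C\quad\Leftrightarrow\quad
  \gamma\le\alpha_1\dotsm\alpha_n\ \text{ for some decomposition }
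  (A_1,\dots,A_n)\text{ of }C\text{ and some }\alpha_i\in\sem{A_i}.
\end{equation}

\emph{Opposition} reverses products and swaps $\ld$ with $/$. All our
constructions are symmetric under opposition, so we usually spell out
only one of two opposite cases.

\begin{lemma}\label{L:code}
  Let $h:\Gamma^\ast\to\Sigma^\ast$ be a homomorphism that sends the
  letters of a finite alphabet $\Gamma$ to distinct words of one
  positive length. In either setting, $K\mapsto h(K)$ is injective and
  preserves regularity, $\cdot$, $\wedge$, $\vee$ and $(-)^+$. If
  $K\neq\emptyset$, then $h(K\ld L)=h(K)\ld h(L)$ and
  $h(L/K)=h(L)/h(K)$.
\end{lemma}
\begin{proof}
  As $h$ is an injective homomorphism, only
  $h(K)\ld h(L)\subseteq h(K\ld L)$ and its opposite need an argument.
  Let $w\in h(K)\ld h(L)$ and choose $u\in K$. Then $h(u)w\in h(L)$,
  and since the code words have equal length, $w=h(v)$ for some $v$.
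  Now $h(u'v)\in h(L)$, and thus $u'v\in L$, for every $u'\in K$.
\end{proof}

\section{Finite Tableaux}\label{S:tableaux}

In this section and the next two we fix an inequality $A_0\le B_0$ and
write $\Phi$ for the finite set of subterms of $A_0$ and $B_0$. For
nodes of a poset, $x\adm y$ means $x\le y$ in the unital setting and
$x<y$ in the non-unital one.

A \emph{tableau} consists of a finite poset $V$, a set of
\emph{active} pairs $(x,y)$ with $x\le y$, and sets
$T(x,y),F(x,y)\subseteq\Phi$. If $(x,y)$ is active and
$x\le x'\le y'\le y$, then $(x',y')$ must be active. Both sets are
empty unless $(x,y)$ is active. Moreover, $T(x,y)$ is empty unless
$x<y$, and $F(x,y)$ is empty unless $x\adm y$. We read $T$ as ``true''
and $F$ as ``false'', and require the following conditions and their
opposites.
\begin{itemize}
\item[(T1)] No variable lies in both $T(x,y)$ and $F(x,y)$.
\item[(T2)] If $A\wedge B\in T(x,y)$, then both $A$ and $B$ lie in
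  $T(x,y)$; if $A\vee B\in T(x,y)$, then one of them does. The same
  holds for $F$ with $\wedge$ and $\vee$ exchanged.
\item[(T3)] If $C\in T(x,y)$ is multiplicative, then there are a
  decomposition $(A_1,\dots,A_n)$ of $C$ and a chain
  $x=z_0<\dots<z_n=y$ with $A_i\in T(z_{i-1},z_i)$ for all $i$.
\item[(T4)] If $C\in F(x,y)$ has the decomposition $(A_1,\dots,A_n)$
  and $x=z_0\adm\dots\adm z_n=y$, then $A_i\in F(z_{i-1},z_i)$ for
  some $i$.
\item[(T5)] If $A\ld B\in T(x,y)$, $z\adm x$ and $(z,y)$ is active,
  then $A\in F(z,x)$ or $B\in T(z,y)$.
\item[(T6)] If $A\ld B\in F(x,y)$, then $A\in T(z,x)$ and
  $B\in F(z,y)$ for some $z<x$.
\end{itemize}
A tableau is \emph{total} if every pair $x\le y$ is active. It is
\emph{refuting} if $A_0\in T(s,t)$ and $B_0\in F(s,t)$ for some pair
$(s,t)$.

Suppose that $A_0\le B_0$ fails in $\Down X$, and fix a valuation and
an arrow $\gamma_0\in\sem{A_0}\setminus\sem{B_0}$. We use them to
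build a refuting tableau. To keep it finite we need weights. Let
$\Omega=\mathbb N[\xi]$ be the set of polynomials with natural
coefficients, compared by the highest coefficient at which they
differ. This is a well-order, and addition is strictly monotone. The
\emph{weight} of a term is $\|A\|=\xi^{|A|}$. It exceeds every finite
sum of weights of proper subterms of $A$.

A \emph{labelled poset} is a finite poset with an object of $X$ at
each node and, for all $x\le y$, an arrow $\eta(x,y)$ between the
corresponding objects and a weight $\omega(x,y)\in\Omega$. We require
that $\eta(x,x)$ is an identity, that $\omega(x,x)=0$ and that, for
$x\le y\le z$,
\begin{equation}\label{eq:lax}
  \eta(x,z)\le\eta(x,y)\eta(y,z)\qquad\text{and}\qquad
  \omega(x,z)\ge\omega(x,y)+\omega(y,z).
\end{equation}
In the non-unital setting the identities are adjoined formally, and
$\eta(x,y)$ must belong to $X$ when $x<y$. For $x<y$ we put
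\begin{equation*}
  T(x,y)=\{A\in\Phi\mid\eta(x,y)\in\sem A\text{ and }
  \|A\|\le\omega(x,y)\}.
\end{equation*}
We extend labelled posets in two ways. Neither changes the order or
the labels among the old nodes.
\begin{itemize}
\item \emph{Insertion} treats a triple $(x,y,C)$ with $C\in T(x,y)$
  multiplicative. By~\eqref{eq:dec}, choose a decomposition
  $(A_1,\dots,A_n)$ and arrows $\alpha_i\in\sem{A_i}$ with
  $\eta(x,y)\le\alpha_1\dotsm\alpha_n$. Add a chain
  $z_1<\dots<z_{n-1}$ above precisely the old nodes $x'\le x$ and
  below precisely the old nodes $y'\ge y$, and put
  \begin{equation*}
    \eta(x',z_i)=\eta(x',x)\alpha_1\dotsm\alpha_i,\quad
    \eta(z_i,z_j)=\alpha_{i+1}\dotsm\alpha_j,\quad
    \eta(z_i,y')=\alpha_{i+1}\dotsm\alpha_n\eta(y,y').
  \end{equation*}
  Weights are given by the same formulas, with $\omega$ for $\eta$,
  $\|A_k\|$ for $\alpha_k$ and addition for composition. We call $x$
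  and $y$ the \emph{parents} of the new nodes. With $z_0=x$ and
  $z_n=y$ we get $A_i\in T(z_{i-1},z_i)$ for all $i$. For $n=1$ no
  node is added, and this holds because $\sem{A_1}$ is down-closed.
\item \emph{Attachment} treats a triple $(x,y,A\ld B)$ with $x\adm y$
  and $\eta(x,y)\notin\sem{A\ld B}$. Choose $\alpha\in\sem A$ such
  that $\alpha\eta(x,y)$ is defined and not in $\sem B$. Add a minimal
  node $z$ below precisely the nodes $y'\ge x$, with
  \begin{equation*}
    \eta(z,y')=\alpha\eta(x,y')\qquad\text{and}\qquad
    \omega(z,y')=\|A\|+\omega(x,y').
  \end{equation*}
  The opposite attachment, for $B/A$, adds a maximal node.
\end{itemize}

\begin{lemma}\label{L:extend}
  Insertion and attachment yield labelled posets.
\end{lemma}
\begin{proof}
  We check~\eqref{eq:lax} for three distinct nodes, not all old. If
  the middle node is old, then exactly one end is new, and we multiply
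  an old inequality by a fixed arrow or add a fixed weight to it. If
  the middle node and one end are new, then equality holds. In the
  remaining case the nodes are $x'<z_i<y'$ with $x'$ and $y'$ old, and
  \begin{equation*}
    \eta(x',y')\le\eta(x',x)\eta(x,y)\eta(y,y')
    \le\eta(x',z_i)\eta(z_i,y').
  \end{equation*}
  The inequality for weights follows in the same way from
  $\sum_k\|A_k\|<\|C\|\le\omega(x,y)$.
\end{proof}

No triple is ever treated by insertion twice. The interval between
$s<t$ is \emph{saturated} if all triples $(x,y,C)$ with
$s\le x<y\le t$ and multiplicative $C\in T(x,y)$ have been treated.

\begin{lemma}\label{L:saturate}
  Every interval can be saturated by finitely many insertions. Once it
  is saturated, no later insertion or attachment adds a node to it.
\end{lemma}
\begin{proof}
  Give each node $z$ with $s\le z\le t$ the rank
  $\kappa(z)=\omega(s,z)+\omega(z,t)$. A node inserted for $(x,y,C)$,
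  where $s\le x<y\le t$, has smaller rank than both its parents:
  \begin{equation*}
    \kappa(z_i)=\omega(s,x)+\sum_k\|A_k\|+\omega(y,t)
    <\omega(s,x)+\omega(x,y)+\omega(y,t)\le\min\{\kappa(x),\kappa(y)\}.
  \end{equation*}
  Proceed in rounds, each of which treats the finitely many untreated
  triples present in the interval at its start. Every node added in
  round $k+1$ has a parent added in round $k$. So the greatest rank of
  the nodes added in a round decreases strictly, and the process stops
  because $\Omega$ is well-ordered.

  Now consider the first later step that adds a node between $s$ and
  $t$. It is not an attachment, as the attached node is minimal or
  maximal. So it is an insertion for some $(x,y,C)$ with
  $s\le x<y\le t$. But that triple has already been treated.
\end{proof}

\begin{proposition}\label{P:tableau}
  If $A_0\le B_0$ fails in some $\Down X$, then there is a refuting
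  tableau.
\end{proposition}
\begin{proof}
  A \emph{test} is a triple $(s,t,b)$ with $s<t$ and a \emph{budget}
  $b\in\Omega$ such that $\omega(s,t)\le b$. We start with two nodes
  $s_0<t_0$, with $\eta(s_0,t_0)=\gamma_0$ and
  $\omega(s_0,t_0)=\|A_0\|$, and with the test
  $(s_0,t_0,\|A_0\|+\|B_0\|)$.

  To process a test $(s,t,b)$, first saturate its interval. Then
  consider all $x,y$ with $s\le x\adm y\le t$ and all $C\in\Phi$ with
  \begin{equation}\label{eq:false}
    \eta(x,y)\notin\sem C\qquad\text{and}\qquad\omega(x,y)+\|C\|\le b.
  \end{equation}
  Put $C$ into $F(x,y)$. If $C=A\ld B$, also attach a node $z$ for
  $(x,y,C)$ and open the new test $(z,y,\omega(z,y)+\|B\|)$. Its
  budget is $\omega(x,y)+\|A\|+\|B\|<b$. Proceed oppositely if
  $C=B/A$.

  Each test opens finitely many others, all with smaller budgets. If
  we process tests generation by generation, then the greatest budget
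  decreases strictly, so the construction stops with a finite poset.
  Call $(x,y)$ active if $s\le x\le y\le t$ for some test $(s,t,b)$,
  and keep $T$ only on active pairs. By Lemma~\ref{L:saturate}, all
  nodes in the interval of a test were present
  when~\eqref{eq:false} was applied to it.

  Conditions (T1) and (T2) are immediate from the definitions of $T$
  and $F$, and (T3) holds by saturation. For (T4), let $C\in F(x,y)$
  come from a test with budget $b$. We have
  $\eta(x,y)\le\eta(z_0,z_1)\dotsm\eta(z_{n-1},z_n)$, so
  $\eta(z_{i-1},z_i)\notin\sem{A_i}$ for some $i$ by~\eqref{eq:dec}.
  Also $\omega(z_{i-1},z_i)+\|A_i\|\le b$, and hence
  $A_i\in F(z_{i-1},z_i)$.

  For (T5), let $A\ld B\in T(x,y)$ and $z\adm x$, with $z$ and $y$ in
  the interval of the test $(s,t,b)$. If $\eta(z,x)\in\sem A$, then
  $\eta(z,y)\in\sem B$ by~\eqref{eq:lax}. As
  $\omega(z,y)\ge\omega(x,y)\ge\|B\|$, this gives $B\in T(z,y)$.
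  Otherwise $A\in F(z,x)$, because
  \begin{equation*}
    \omega(z,x)+\|A\|\le\omega(z,x)+\omega(x,y)\le\omega(s,t)\le b.
  \end{equation*}
  For (T6), the attached node $z$ satisfies $A\in T(z,x)$, and the
  test opened with it puts $B$ into $F(z,y)$. Finally,
  $A_0\in T(s_0,t_0)$ and $B_0\in F(s_0,t_0)$.
\end{proof}

\section{Padded Tableaux}\label{S:padding}

We next make the tableau total, and prepare it for contexts that it
does not contain. A total tableau is \emph{padded} if its poset $W$
consists of \emph{proper} nodes and, for each proper node $s$, two
\emph{left satellites} $s^-_0,s^-_1$ and two \emph{right satellites}
$s^+_0,s^+_1$, all distinct, subject to the conditions below and their
opposites. The \emph{anchor} $\bar x$ of a satellite $x$ of $s$ is
$s$, and a proper node is its own anchor.
\begin{itemize}
\item[(P1)] Left satellites are minimal, and $s^-_i<s$.
\item[(P2)] If $s^-_0\le y$ and $s^-_1\le y$, then $s\le y$.
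\item[(P3)] $F(x,y)=\emptyset$ unless $x$ and $y$ are proper.
\item[(P4)] If $x$ is a left satellite and $A\ld B\in T(x,y)$, then
  $B\in T(x,y)$.
\item[(P5)] The proper nodes carry a linear order $\prec$ such that
  $\bar x\preceq\bar y$ if $x\le y$, and $\bar x\prec\bar y$ if
  $T(x,y)\neq\emptyset$.
\end{itemize}

\begin{proposition}\label{P:padding}
  If there is a refuting tableau, then there is a refuting padded
  tableau.
\end{proposition}
\begin{proof}
  Let the given tableau have poset $V$, and let $m$ be the greatest
  size of a term in $\Phi$. In this proof, ``active'' refers to the
  given tableau. All other pairs $x\le y$, including those with a new
  node, are called \emph{free}.

  Each node receives two integer coordinates $\lambda(x)\le\mu(x)$.
  Their difference is its \emph{width}, and
  \begin{equation*}
    d(x,y)=\min\{\lambda(y)-\lambda(x),\ \mu(y)-\mu(x)\}.
  \end{equation*}
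  List $V$ as $x_0,\dots,x_N$ compatibly with its order, declare these
  nodes proper, and put $\lambda(x_k)=\mu(x_k)=km$. We enlarge the
  poset by two operations, which again leave the order among old nodes
  unchanged.
  \begin{itemize}
  \item To \emph{pad} a proper node $s$, add its satellites one at a
    time, with the coordinates of $s$. A left satellite is put below
    precisely the nodes $\ge s$, and a right satellite above precisely
    the nodes $\le s$.
  \item To \emph{split} a triple $(x,y,A\cdot B)$, where $(x,y)$ is
    free, $A\cdot B\in\Phi$ and $|A\cdot B|\le d(x,y)$, add a proper
    node $z$ above precisely the nodes $\le x$ and below precisely the
    nodes $\ge y$. Put $\lambda(z)=\lambda(x)+|A|$ and
    $\mu(z)=\mu(y)-|B|$, and pad $z$.
  \end{itemize}
  Since $d(x,y)>|A|+|B|$ in a split, each coordinate of $z$ lies
  strictly between those of $x$ and $y$, and $d(x,z)=|A|$ and
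  $d(z,y)=|B|$. Moreover, $z$ is wider than $x$ and $y$, because
  \begin{equation*}
    \mu(z)-\lambda(z)=\mu(y)-\lambda(x)-|A|-|B|
    >\mu(y)-\lambda(x)-d(x,y)\ge
    \max\{\mu(x)-\lambda(x),\mu(y)-\lambda(y)\}.
  \end{equation*}

  First pad all nodes of $V$. Then proceed in rounds, each of which
  splits all triples that are present at its start and have not been
  split before. A triple split in round $k+1$ contains a node added in
  round $k$, so the least width of the nodes added in a round
  increases strictly. All coordinates lie between $0$ and $Nm$, so the
  process stops with a finite poset $W$. It has the following
  properties, by induction on the construction.
  \begin{enumerate}
  \item If $x\le y$, then $\lambda(x)\le\lambda(y)$ and
    $\mu(x)\le\mu(y)$, and $\lambda(x)<\lambda(y)$ unless
    $\bar x=\bar y$. Both operations clearly preserve this.
  \item (P1) holds, because a new node is only ever put below nodes
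    that are proper or not minimal.
  \item (P2) holds. It does when $s$ has just been padded. A later
    node $y$ is either added as a minimal node, or above precisely the
    nodes $\le x$ for one old node $x$. If both left satellites of $s$
    lie below $y$, they therefore lie below $x$, and $s\le x<y$.
  \item No new node lies between the ends of an active pair $(s,t)$.
    This is clear for satellites. If $z$ is the first node to do so
    and arises from splitting $(x,y,A\cdot B)$, then $s\le x<y\le t$
    and $x,y\in V$. So $(x,y)$ would be active, not free.
  \end{enumerate}

  Keep $T$ and $F$ on active pairs. On free pairs put
  \begin{equation*}
    T(x,y)=\{A\in\Phi\mid |A|\le d(x,y)\}\qquad\text{and}\qquad
    F(x,y)=\emptyset.
  \end{equation*}
  Then $A\in T(x,y)$ implies $|A|\le d(x,y)$ for all pairs, since
  $d(x,y)\ge m$ for $x<y$ in $V$.

  We verify that this is a total tableau. Conditions (T1) and (T2) are
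  clear. On free pairs, (T3) holds for products by splitting and for
  $A^+$ by the decomposition $(A)$. Conditions (T4) and (T6) concern
  only active pairs and are inherited, using (4). For (T5), let
  $A\ld B\in T(x,y)$ and $z\adm x$. If $(z,y)$ is active, then
  $x\in V$ by (4), and the condition is inherited. If it is free, then
  $|B|\le d(x,y)\le d(z,y)$ by (1), and so $B\in T(z,y)$.

  Conditions (P3) and (P4) hold because pairs containing a satellite
  are free. For (P5), order the proper nodes by $\lambda$, break ties
  arbitrarily, and use (1).
\end{proof}

\section{From Tableaux to Languages and Relations}\label{S:words}

Fix a padded tableau on $W$. We define a directed graph with vertex
set $W$. It has
\begin{itemize}
\item an edge $c_s$ from each proper node $s$, except the last, to its
  successor in the order $\prec$;
\item a loop $a_x$ at each satellite $x$;
\item an edge $e_x$ from each left satellite $x$ to $\bar x$, and an
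  edge $e_y$ from $\bar y$ to each right satellite $y$.
\end{itemize}
The edges form a finite alphabet $\Gamma$. A \emph{path} is a
non-empty word over $\Gamma$ in which consecutive edges fit together.
For proper $s\prec t$ there is exactly one path $[s,t]$ from $s$ to
$t$, and we put $[s,s]=\varepsilon$.

A word is \emph{blocked} if it is a path from some $x$ to some $y$
with $x\not\le y$. Since $\le$ is reflexive and transitive,
\begin{equation}\label{eq:block}
  \text{if $w_1\dotsm w_n$ is blocked, then some $w_i$ is blocked.}
\end{equation}
We interpret the variables in the language algebra over $\Gamma$ by
\begin{equation*}
  \sem p=\{w\in\Gamma^+\mid w\text{ is not blocked, and }
  w\neq[s,t]\text{ whenever }p\in F(s,t)\}.
\end{equation*}
These languages are regular, as the paths between two vertices of a
finite graph form a regular language. Note that they contain every
non-empty word that is not a path.

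We also need to say which words a pair of nodes stands for. The only
\emph{left context} of a proper node is $\varepsilon$. A left context
of a left satellite $x$ is a word $u$ such that $u\in a_x^\ast e_x$ or
$uc_{\bar x}$ is not a path. \emph{Right contexts} of proper nodes and
right satellites are defined oppositely. For $x<y$ with
$\bar x\prec\bar y$, a word has \emph{type} $(x,y)$ if it is of the
form $u[\bar x,\bar y]u'$, with $u$ a left context of $x$ and $u'$ a
right context of $y$. Such a word is non-empty, and if it is a path,
then it leads from $x$ to $y$. By (P5), the type $(x,y)$ is defined
whenever $T(x,y)\neq\emptyset$.

\begin{lemma}\label{L:truth}
  For every $C\in\Phi$,
  \begin{enumerate}
  \item no blocked word lies in $\sem C$;
  \item if $x$ is a left satellite, $k\ge|C|$, $u,w\in\Gamma^\ast$ and
    $a_xw$ is not blocked, then $ua_x^kw\in\sem C$, and the opposite
    statement holds for right satellites;
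  \item if $C\in F(s,t)$, then $[s,t]\notin\sem C$;
  \item if $C\in T(x,y)$, then every word of type $(x,y)$ lies in
    $\sem C$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We prove the four claims simultaneously by induction on $|C|$. The
  steps for $\wedge$ and $\vee$ are immediate, using (T2) in (3) and
  (4).
  \begin{enumerate}
  \item For variables this is the definition, and for multiplicative
    terms it follows from~\eqref{eq:block}. Let $C=A\ld B$, and let
    $w$ be a blocked path from $x$ to $y$. Then $x$ is not a right
    satellite, as all paths from those are loops. If $x$ is a left
    satellite, put $v=a_x^{|A|}$. If $x$ is proper, then (P2) gives a
    left satellite $z$ of $x$ with $z\not\le y$, and we put
    $v=a_z^{|A|}e_z$. In both cases $v\in\sem A$ by (2), while $vw$ is
    blocked and hence not in $\sem B$. So $w\notin\sem C$.

  \item Let $C$ be a variable. The word $ua_x^kw$ contains a loop, so
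    it is non-empty and not of the form $[s,t]$. If it is a path, then
    $u\in a_x^\ast$, since no other edge enters $x$. It then has the
    same ends as $a_xw$ and is not blocked.

    If $C=A\cdot B$, then $ua_x^{|A|}\in\sem A$ and
    $a_x^{k-|A|}w\in\sem B$. If $C=A^+$, use $\sem A\subseteq\sem C$.
    If $C=A\ld B$, then $vua_x^kw\in\sem B$ for every word $v$. If
    $C=B/A$ and $v\in\sem A$, then $v$ is not blocked by (1). So
    $a_xwv$ is not blocked by~\eqref{eq:block}, and
    $ua_x^kwv\in\sem B$.

  \item The nodes $s$ and $t$ are proper by (P3). For variables the
    claim is the definition. Let $C$ be multiplicative and suppose
    $[s,t]\in\sem C$. Then there are a decomposition
    $(A_1,\dots,A_n)$ and proper nodes
    $s=z_0\preceq\dots\preceq z_n=t$ with $[z_{i-1},z_i]\in\sem{A_i}$;
    in the non-unital setting these nodes are distinct. No factor is
    blocked by (1), so $z_{i-1}\adm z_i$ for all $i$. By (T4), some
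    $A_i$ lies in $F(z_{i-1},z_i)$, contrary to the induction
    hypothesis.

    If $C=A\ld B$, take $z<s$ from (T6). It is proper by (P3). Then
    $[z,s]\in\sem A$ by (4), while $[z,s][s,t]=[z,t]\notin\sem B$.

  \item Let $w=u[\bar x,\bar y]u'$ have type $(x,y)$. It is not
    blocked, since $x<y$, and it equals $[s,t]$ only if
    $(x,y)=(s,t)$. So for variables the claim follows from (T1).

    If $C$ is multiplicative, take a chain as in (T3). Its inner nodes
    are proper by (P1), and the anchors increase strictly along it by
    (P5). Cutting $[\bar x,\bar y]$ at the inner nodes factorises $w$
    into words of types $(z_{i-1},z_i)$, and these lie in $\sem{A_i}$.

    Let $C=A\ld B$ and $v\in\sem A$. It suffices to find a node $z$
    such that $vw$ has type $(z,y)$ and $B\in T(z,y)$. There are four
    cases.
    \begin{itemize}
    \item $x$ is a left satellite. Then $vu$ is again a left context
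      of $x$: if $vuc_{\bar x}$ is a path, then so is $uc_{\bar x}$,
      hence $u\in a_x^\ast e_x$ and $v\in a_x^\ast$. Take $z=x$ and
      use (P4).
    \item $x$ is proper and $vc_x$ is not a path. Then $v$ is a left
      context of $z=x^-_0$. As $F(z,x)=\emptyset$ by (P3), we get
      $B\in T(z,y)$ from (T5).
    \item $x$ is proper and $v=\varepsilon$, so that the setting is
      unital. Take $z=x$. By (3), $A\notin F(x,x)$, and (T5) applies.
    \item $x$ is proper and $v$ is a path from some node $z$ to $x$.
      Then $z\neq x$, and $z<x$ by (1). Either $z$ is proper and
      $v=[z,x]$, or $z$ is a left satellite and
      $v\in a_z^\ast e_z[\bar z,x]$. So $vw$ has type $(z,y)$. We have
      $A\notin F(z,x)$, by (3) in the first case and by (P3) in the
      second, and (T5) applies.\qedhere
    \end{itemize}
  \end{enumerate}
\end{proof}

\begin{remark}
  Each of the two left satellites of $s$ may lie below nodes that $s$
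  does not lie below. These nodes supply the factorisations that
  residuals demand in foreign contexts. By (P2) no such node serves
  both satellites, so one of the two is always available in step (1)
  to show that the interval leading to it is blocked for all terms.
\end{remark}

\begin{proposition}\label{P:languages}
  If there is a refuting padded tableau, then $A_0\le B_0$ fails for
  some valuation by regular languages over $\Sigma$.
\end{proposition}
\begin{proof}
  Let $A_0\in T(s,t)$ and $B_0\in F(s,t)$. By
  Lemma~\ref{L:truth}(3) and (4), the word $[s,t]$ lies in
  $\sem{A_0}\setminus\sem{B_0}$. By Lemma~\ref{L:truth}(2), $\sem C$
  is non-empty for all $C\in\Phi$. Choose $h$ as in
  Lemma~\ref{L:code}. The valuation $p\mapsto h(\sem p)$ is regular,
  and by induction it gives each $C\in\Phi$ the value $h(\sem C)$.
\end{proof}

The passage to relations follows the same pattern and is simpler.

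\begin{proposition}\label{P:relations}
  If there is a refuting padded tableau, then $A_0\le B_0$ fails in a
  relation algebra over a finite set.
\end{proposition}
\begin{proof}
  In the non-unital setting, let $R$ be the strict order of $W$ and
  put $\sem p=\{(x,y)\mid p\in T(x,y)\}$ in $\Pow R$. Conditions
  (T1)--(T6) are then exactly the steps of an induction which shows
  that $(x,y)\in\sem C$ for $C\in T(x,y)$ and $(x,y)\notin\sem C$ for
  $C\in F(x,y)$.

  In the unital setting, put
  $\sem p=\{(x,y)\mid x\le y\text{ and }p\notin F(x,y)\}$ in
  $\Pow(W\times W)$. We first show, by induction on $C\in\Phi$, that
  \begin{enumerate}
  \item $(x,y)\in\sem C$ implies $x\le y$;
  \item $(x,y)\in\sem C$ if $x\le y$ and $x$ is a left satellite or
    $y$ a right satellite.
  \end{enumerate}
  In (1), only the residuals need an argument. Let $x\not\le y$. Put
  $z=x$ if $x$ is a satellite, and otherwise let $z$ be a left
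  satellite of $x$ with $z\not\le y$. Then $(z,x)\in\sem A$ by (2) and
  $(z,y)\notin\sem B$, so $(x,y)\notin\sem{A\ld B}$.

  In (2), let $x$ be a left satellite. Variables are covered by (P3),
  and $\wedge$, $\vee$ and $(-)^+$ are clear. For products, factorise
  $(x,y)$ through $x$. For $A\ld B$, if $(z,x)\in\sem A$, then $z=x$
  by (1) and (P1), so $(z,y)\in\sem B$. For $B/A$, if
  $(y,z)\in\sem A$, then $x\le z$ by (1), so $(x,z)\in\sem B$.

  By (1), only pairs $x\le y$ matter in the clauses for products and
  residuals. The induction with (T1)--(T6) now runs as in the
  non-unital setting.
\end{proof}

\section{The Laws of Convolution}\label{S:laws}

We can now put the three steps together.

\begin{theorem}\label{T:main}
  Let $A$ and $B$ be terms in $\cdot$, $\ld$, $/$, $\wedge$, $\vee$
  and $(-)^+$. In the unital setting, and likewise in the non-unital
  one, the following are equivalent.
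  \begin{enumerate}
  \item $A\le B$ holds in $\Down X$ for every ordered category
    (respectively, semicategory) $X$.
  \item $A\le B$ holds in all relation algebras.
  \item $A\le B$ holds in all relation algebras over finite sets.
  \item $A\le B$ holds in the language algebra over $\Sigma$.
  \item $A\le B$ holds for all valuations by regular languages over
    $\Sigma$.
  \end{enumerate}
\end{theorem}
\begin{proof}
  The implications $(1)\Rightarrow(2)\Rightarrow(3)$ and
  $(1)\Rightarrow(4)\Rightarrow(5)$ are specialisations. If (1) fails,
  then Propositions~\ref{P:tableau} and~\ref{P:padding} give a
  refuting padded tableau. So (5) fails by
  Proposition~\ref{P:languages}, and (3) fails by
  Proposition~\ref{P:relations}.
\end{proof}

We call these inequalities the unital and the non-unital \emph{laws of
  convolution}. They are also the laws of any class between (1) and
(4), for instance of the powerset quantales of all monoids or of all
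categories.

\begin{theorem}\label{T:decidable}
  In either setting,
  \begin{enumerate}
  \item the laws of convolution without $(-)^+$ form a decidable set;
  \item the set of all laws of convolution is $\Pi^0_1$-complete.
  \end{enumerate}
\end{theorem}
\begin{proof}
  By Theorem~\ref{T:main}(3), the inequalities that fail can be
  enumerated by searching through finite relational models. So the
  laws form a $\Pi^0_1$ set. Without $(-)^+$,
  Theorem~\ref{T:main}(2) expresses the validity of a first-order
  sentence about binary relations. These laws are therefore
  recursively enumerable too, which proves (1).

  For hardness we follow~\cite{Bus06}. It is $\Pi^0_1$-complete to
  decide whether a context-free grammar in Greibach normal form
  generates $\Sigma^+$. We may assume that each letter occurs in some
  rule. Use the non-terminals as variables, and let $S$ be the start
  symbol. To a rule $N\to aN_1\dotsm N_k$ assign the term
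  $N/(N_1\dotsm N_k)$, or $N$ if $k=0$. Let $A_a$ be the meet of the
  terms for all rules with letter $a$, and consider
  \begin{equation*}
    \Big(\bigvee_{a\in\Sigma}A_a\Big)^+\le S.
  \end{equation*}
  By induction on derivations, $A_{a_1}\dotsm A_{a_n}\le N$ is a law
  whenever $N$ derives $a_1\dotsm a_n$. Hence the displayed inequality
  is a law if the grammar generates $\Sigma^+$. Conversely, interpret
  each non-terminal by the language it generates. Then
  $a\in\sem{A_a}$, so the inequality implies
  $\Sigma^+\subseteq\sem S$.
\end{proof}

\section{Completeness of Lambek Calculi}\label{S:lambek}

In this section, terms are built from $\cdot$, $\ld$, $/$ and
$\wedge$. A \emph{sequent} $\Pi\vdash C$ consists of a list $\Pi$ of
terms and a term $C$. The \emph{Lambek calculus with conjunction} has
the rules in Appendix~\ref{A:rules}. In its non-unital version
$\mathbf L_\wedge$ all antecedents must be non-empty; in its unital
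version $\mathbf L^\ast_\wedge$ they may be empty. The sequent
$A_1,\dots,A_n\vdash C$ is \emph{true} under a valuation by languages
if $\sem{A_1}\dotsm\sem{A_n}\subseteq\sem C$, where the empty product
is $\{\varepsilon\}$.

\begin{theorem}\label{T:lambek}
  For every sequent of $\mathbf L_\wedge$ the following are
  equivalent.
  \begin{enumerate}
  \item It is derivable.
  \item It is true under all valuations by subsets of $\Sigma^+$.
  \item It is true under all valuations by regular subsets of
    $\Sigma^+$.
  \end{enumerate}
  The same holds for $\mathbf L^\ast_\wedge$ and $\Sigma^\ast$.
\end{theorem}
\begin{proof}
  The rules are sound, so $(1)\Rightarrow(2)\Rightarrow(3)$. For the
  converse we use the standard model of down-sets of antecedents. Let
  $M$ be the semigroup of non-empty lists of terms, or the monoid of
  all lists in the unital setting. Put $\Pi\le\Delta$ if
  $\Theta,\Pi,\Theta'\vdash C$ is derivable whenever
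  $\Theta,\Delta,\Theta'\vdash C$ is. This is a preorder for which
  concatenation is monotone.

  By the identity axiom and cut, $\Pi\le A$ if and only if
  $\Pi\vdash A$ is derivable. By the rules for product, the list $A,B$
  and the term $A\cdot B$ lie below each other. Write $\dn A$ for the
  down-set of $A$ in $M$. It follows that
  $\dn A\cdot\dn B=\dn(A\cdot B)$. A list $\Pi$ lies in
  $\dn A\ld\dn B$ if and only if $A,\Pi\vdash B$ is derivable, that
  is, if and only if $\Pi\vdash A\ld B$ is. So
  $\dn A\ld\dn B=\dn(A\ld B)$, and similarly for $/$ and $\wedge$.
  Hence the valuation $\sem p=\dn p$ in $\Down M$ satisfies
  $\sem A=\dn A$ for all terms.

  Suppose $A_1,\dots,A_n\vdash C$ satisfies (3). If $n\ge1$, then
  $A_1\dotsm A_n\le C$ holds in $\Down M$ by Theorem~\ref{T:main}. So
  the list $A_1,\dots,A_n$ lies in $\dn C$, and the sequent is
  derivable. If $n=0$, take a variable $q$ that does not occur in $C$.
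  Then $q\le q\cdot C$ holds for regular languages, and hence in
  $\Down M$. Interpreting $q$ by the unit of $\Down M$ shows that the
  empty list lies in $\dn C$.
\end{proof}

\begin{remark}
  The proof applies verbatim to the calculi without $\wedge$. It thus
  gives Pentus's theorems~\cite{Pen95,Pen98} with regular
  countermodels. Since $\mathbf L^\ast_\wedge$ is sound for all
  quantales, it also shows that every law of regular languages in
  $\cdot$, $\ld$, $/$ and $\wedge$ holds in every quantale.
\end{remark}

\section{Examples}\label{S:examples}

We return to the weighted setting of~\cite{FJSZ21}. A \emph{partial
  $\ell r$-semigroup} is a set $X$ with a partial composition and maps
$\ell,r:X\to X$. Here $(xy)z$ and $x(yz)$ are either both undefined or
equal, $\ell(x)x=x=xr(x)$, and $xy$ is defined only if
$r(x)=\ell(y)$. Categories are the \emph{local} ones, in which
$r(x)=\ell(y)$ also implies that $xy$ is defined. For a quantale $Q$,
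the convolution quantale $Q^X$ is ordered pointwise, and its product
and left residual are
\begin{equation*}
  (f\ast g)(x)=\bigvee_{x=yz}f(y)\cdot g(z)\qquad\text{and}\qquad
  (f\ld g)(x)=\bigwedge_{yx\text{ defined}}f(y)\ld g(yx).
\end{equation*}

\begin{proposition}\label{P:weights}
  Let $X$ be a partial $\ell r$-semigroup. Let $Q$ be $\Down M$ for an
  ordered monoid $M$, or the unit interval $[0,1]$ with
  multiplication. Then $Q^X$ satisfies all unital laws of convolution.
\end{proposition}
\begin{proof}
  Form a category $X^0$ whose objects are the elements $\ell(x)$, by
  adding a zero arrow between any two objects. A composite is zero if
  one of its factors is, or if it is undefined in $X$. Extending
  functions by the value $\top$ on zero arrows embeds $Q^X$ into
  $Q^{X^0}$ with respect to all six operations, because
  $\top\cdot\top=\top$ and $q\ld\top=\top=\top/q$. So we may assume
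  that $X$ is a category.

  Then $(\Down M)^X$ is isomorphic to $\Down(M\times X)$, where
  $M\times X$ is ordered in its first component, and
  Theorem~\ref{T:main} applies.

  For the unit interval, take $M=(0,1]$ with multiplication and its
  usual order. The surjection $\sup:\Down M\to[0,1]$ preserves
  products and arbitrary joins and meets. It also preserves residuals.
  Indeed, let $K$ and $L$ have suprema $k$ and $l$. If $k=0$, then
  $K\ld L=M$. Otherwise $K\ld L$ contains all $q\in M$ with $kq<l$ and
  none with $kq>l$, so its supremum is $\min\{1,l/k\}$. Hence
  $[0,1]^X$ is a homomorphic image of $(\Down M)^X$.
\end{proof}

\begin{example}[Weighted Languages, Heaps and Pomsets]~
  \begin{enumerate}
  \item The quantale $[0,1]$ is isomorphic to the Lawvere quantale.
    The $\{0,1\}$-valued functions in $[0,1]^{\Sigma^\ast}$ form a
    copy of the language algebra. So languages with probabilities or
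    costs as weights satisfy exactly the unital laws of convolution,
    and Theorem~\ref{T:decidable} applies to them.
  \item Heaplets under disjoint union form a partial
    $\ell r$-semigroup that is not local. Convolution is separating
    conjunction, and its residual is the magic wand. Every unital law
    of regular languages therefore holds for heap assertions, with or
    without such weights.
  \item Pomsets under serial composition and subsumption form an
    ordered monoid. So these laws hold for subsumption-closed pomset
    languages as well.\qed
  \end{enumerate}
\end{example}

The restriction on the signature in Theorem~\ref{T:main} is needed.

\begin{example}[Constants and Modalities]~
  \begin{enumerate}
  \item The inequalities $(1\wedge p)\cdot q\le q\cdot(1\wedge p)$ and
    $\dom(p)\cdot q\le q\cdot\dom(p)$ hold for languages, because
    $\Sigma^\ast$ has only one object. Both fail for the relations
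    $p=\{(0,0)\}$ and $q=\{(0,1)\}$. So the modal operations
    of~\cite{FJSZ21} separate categories from monoids, although the
    six operations studied here do not.
  \item Since two factorisations of a word have a common refinement,
    $\Pow\Sigma^\ast$ satisfies
    \begin{equation*}
      (p\cdot q)\wedge(p'\cdot q')\le
      (p\cdot\top\cdot q')\vee(p'\cdot\top\cdot q).
    \end{equation*}
    This fails over the poset category $0<a,b<1$ with $a$ and $b$
    incomparable: let $p$, $q$, $p'$ and $q'$ be the singletons of
    $(0,a)$, $(a,1)$, $(0,b)$ and $(b,1)$. As $\top=\bot\ld\bot$, the
    bottom element cannot be added either.\qed
  \end{enumerate}
\end{example}

\section{Conclusion}\label{S:conclusion}

For product, residuals, the lattice operations and Kleene plus,
regular languages are a universal test case for convolution over
categories. They share their laws with arbitrary languages and with
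binary relations. The Lambek calculus with conjunction derives exactly
those laws that avoid join and Kleene plus, and all laws that avoid
Kleene plus can be decided.

Three questions remain. Our decision procedure gives no useful
complexity bound, and we do not know the complexity in the presence of
join. We have also not given a sequent calculus for the laws with
join. Finally, Proposition~\ref{P:tableau} uses that composites are
unique when it labels new pairs of nodes. It would be interesting to
know which proper $\ell r$-multisemigroups, and which further value
quantales, still obey the laws of regular languages.

\appendix

\section{Rules of the Lambek Calculus with Conjunction}\label{A:rules}

The axioms are the sequents $A\vdash A$. The letters $\Pi$, $\Delta$,
$\Theta$ and $\Theta'$ range over lists of terms. In
$\mathbf L_\wedge$ a rule applies only if its premises and its
conclusion have non-empty antecedents.
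\begin{gather*}
  \frac{\Pi\vdash A\qquad\Theta,A,\Theta'\vdash C}
       {\Theta,\Pi,\Theta'\vdash C}\ (\text{cut})
  \qquad
  \frac{\Theta,A,B,\Theta'\vdash C}{\Theta,A\cdot B,\Theta'\vdash C}
  \qquad
  \frac{\Pi\vdash A\qquad\Delta\vdash B}{\Pi,\Delta\vdash A\cdot B}
  \\[2ex]
  \frac{\Pi\vdash A\qquad\Theta,B,\Theta'\vdash C}
       {\Theta,\Pi,A\ld B,\Theta'\vdash C}
  \qquad
  \frac{A,\Pi\vdash B}{\Pi\vdash A\ld B}
  \qquad
  \frac{\Pi\vdash A\qquad\Theta,B,\Theta'\vdash C}
       {\Theta,B/A,\Pi,\Theta'\vdash C}
  \qquad
  \frac{\Pi,A\vdash B}{\Pi\vdash B/A}
  \\[2ex]
  \frac{\Theta,A,\Theta'\vdash C}{\Theta,A\wedge B,\Theta'\vdash C}
  \qquad
  \frac{\Theta,B,\Theta'\vdash C}{\Theta,A\wedge B,\Theta'\vdash C}
  \qquad
  \frac{\Pi\vdash A\qquad\Pi\vdash B}{\Pi\vdash A\wedge B}
\end{gather*}

\end{document}
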